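\documentclass[11pt]{article}

\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\HD}{\mathsf{HD}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\df}{def}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{A short proof of the Keller--Smorodinsky--Tardos bounds\\ on the Hadwiger--Debrunner numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
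The Hadwiger--Debrunner number $\HD_d(p,q)$ is the largest number of points that may be needed to pierce a family of compact convex sets in $\R^d$ with the $(p,q)$-property. Keller, Smorodinsky and Tardos showed that it is
(i) $\tilde O\bigl(p^{d(q-1)/(q-d)}\bigr)$ for all $q>d$,
(ii) at most $p-q+\tilde O\bigl((p/q)^d\bigr)$ for $q\ge\log p$, and
(iii) at most $p-q+2$ for $q\ge p^{(d-1)/d+\eps}$ and $p$ large.

We give a short proof of all three bounds, with no induction or bootstrapping. The first two come from a single linear program, and the third follows by one application of the pigeonhole principle. The only results quoted are Helly's theorem, linear programming duality and the weak $\eps$-net theorem. The proof also removes a logarithmic loss from (ii).
\end{abstract}

\section{Introduction}

\subsection{Background}

By Helly's theorem, a finite family of convex sets in $\R^d$ has a common point as soon as every $d+1$ or fewer of its members do. Hadwiger and Debrunner~\cite{HD57} asked what survives under a weaker hypothesis. A family $\F$ of at least $p$ non-empty sets has the \emph{$(p,q)$-property} if every choice of $p$ members includes $q$ that share a point. A set of points \emph{pierces} $\F$ if it meets every member, and $\tau(\F)$ is the least size of such a set.

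\begin{theorem}[Alon and Kleitman~\cite{AK92}]
For any $p\ge q>d$, the number $\tau(\F)$ is bounded over all families $\F$ of compact convex sets in $\R^d$ with the $(p,q)$-property.
\end{theorem}

The best possible bound is written $\HD_d(p,q)$. It is always at least $p-q+1$, and the Hadwiger--Debrunner theorem~\cite{HD57} gives equality for $q>\frac{d-1}{d}p+1$. The argument of Alon and Kleitman yields roughly $p^{d^2+d}$. Keller, Smorodinsky and Tardos~\cite{KST18} obtained three much stronger bounds, stated below as Theorem~\ref{thm:main}, and proved each by a different method. Their first bound uses a Tur\'an-type theorem of de Caen~\cite{dC83} and Kalai's upper bound theorem~\cite{Kal84}. The second comes from iterating a combinatorial dichotomy. The third takes three further rounds of bootstrapping, one of them inductive, together with the Hadwiger--Debrunner theorem.

Two recent papers revisit these arguments. Keller and Smorodinsky~\cite[Section~2]{KS26} extend the first two bounds to unions of convex sets. They replace Kalai's theorem by an elementary count of lexicographic minima, and retain de Caen's theorem and the iterated dichotomy. Keller~\cite{Kel26} sharpens the third bound from $p-q+2$ to the exact value $p-q+1$, in a wider range that comes from Rubin's weak $\eps$-nets~\cite{Rub22,Rub26}. She deduces this from the bound $p-q+2$, which she derives twice: by the three-round bootstrapping, and by an induction on $p$ against an integral threshold function. Both derivations rest on the second bound, the dichotomy and the Hadwiger--Debrunner theorem.

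\subsection{A short proof of the bounds on $\HD_d(p,q)$}

Throughout, $d\ge2$ is fixed and implied constants depend only on $d$. Logarithms are natural, and $\tilde O(\cdot)$ allows a further factor $\log^{O(1)}p$. Let $c(d)$ be the exponent of the logarithm in the weak $\eps$-net theorem (Theorem~\ref{thm:net} below), so that $c(2)=0$ and $c(d)=O(d^3\log d)$ with an absolute implied constant. We prove the following.

\begin{theorem}\label{thm:main}
Let $p\ge q>d\ge2$ and $\eps>0$. Then
\[
\HD_d(p,q)\le
\begin{cases}
\mathrm{(a)}\quad O\Bigl(p^{d\cdot\frac{q-1}{q-d}}\log^{c(d)}p\Bigr);\\[4pt]
\mathrm{(b)}\quad p-q+O\Bigl(\bigl(\frac pq\bigr)^d\log^{c(d)}\frac{2p}{q}\Bigr) & \text{if } q\ge\log p;\\[4pt]
\mathrm{(c)}\quad p-q+2 & \text{if } q\ge p^{\frac{d-1}{d}+\eps} \text{ and } p\ge p_d(\eps),
\end{cases}
\]
where $p_d(\eps)$ depends only on $d$ and $\eps$.
\end{theorem}

This contains Theorems~1.3 (for $d\ge3$) and~1.4 (for $d=2$) of~\cite{KST18}.\footnote{The logarithm in (b) is written there as $\log(p/q)$. It has to be read as bounded away from zero, since $\HD_d(p,p)=1$. This is the reason for our factor $2$.} In the plane, part~(b) is stronger than the original by a factor $\log^2(p/q)$ in the error term.

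The \emph{depth} of a finite family $\cS$ is the largest number of its members that share a point, and its \emph{deficiency} is
\[
\df(\cS)=|\cS|-\dep(\cS)\ge 0.
\]
Both are $0$ for the empty family. As in~\cite{KST18}, the plan is to split off a subfamily of small depth, pierce it trivially, and pierce the rest with a weak net. The difference is that we find this subfamily in one step. For (a) and (b), it consists of the sets of weight $1$ in an optimal fractional packing whose weights are capped at $1$. For (c), it has maximum deficiency under a depth bound chosen by the pigeonhole principle.

These two choices are the contribution of this paper, and the other ingredients are borrowed. The combination of duality with weak nets is due to Alon and Kleitman~\cite{AK92}. The lexicographic count goes back to the fractional Helly theorem (see~\cite{KL79} and~\cite[Section~8.1]{Mat02}), and is applied to $q$-tuples in~\cite{KS26}. Rounding a fractional packing by sampling and deletion is a standard technique, used for geometric packings in~\cite{CH12,EHR11}, and it is noted in~\cite{KST18} that a probabilistic argument gives a weak form of de Caen's theorem. Finally, the following observation restates facts that underlie the dichotomy of~\cite{KST18}.

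\begin{observation}\label{obs}
Let $\cS$ and $\cT$ be disjoint finite families of non-empty sets.
\begin{enumerate}
\item[(i)] $\tau(\cS)\le\df(\cS)+1$.
\item[(ii)] $\dep(\cS\cup\cT)\le\dep(\cS)+\dep(\cT)$, and hence $\df(\cS\cup\cT)\ge\df(\cS)+\df(\cT)$.
\item[(iii)] If $\cS$ is contained in a family with the $(p,q)$-property and $\dep(\cS)<q$, then $|\cS|<p$ and $\df(\cS)\le p-q$.
\end{enumerate}
\end{observation}

\begin{proof}
For (i), take a deepest point and one point from each member that misses it. Part (ii) is immediate. In (iii), the $(p,q)$-property forces $|\cS|<p$. Extend $\cS$ to a subfamily with $p$ members. The extension has deficiency at most $p-q$, and by (ii) so does $\cS$.
\end{proof}

\subsection{Organization of the paper}

Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. Section~\ref{sec:discussion} explains the role of weak nets and relates the proof to the later improvements.

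\section{Proof of the Main Theorem}\label{sec:main}

It suffices to consider finite families. Indeed, suppose that every finite subfamily of a family $\F$ of compact sets can be pierced by $m$ points. For $F\in\F$, the $m$-tuples with at least one entry in $F$ form a closed subset of the compact space $(\R^d\cup\{\infty\})^m$. These closed sets have the finite intersection property, so some $m$-tuple pierces $\F$.

\subsection{The bound on $\HD_d(p,q)$ for any $q\ge d+1$}

We need two geometric facts. A \emph{weak $\beta$-net} for a finite multiset $P$ of points in $\R^d$ is a set that meets every convex set containing at least $\beta|P|$ points of $P$. Let $f(\beta,d)$ be the least integer such that every $P$ has a weak $\beta$-net of at most that size.

\begin{theorem}[weak $\eps$-nets \cite{ABFK92,CEGGSW95,MW04}]\label{thm:net}
For $0<\beta\le1$ we have
\[
f(\beta,d)=O\bigl(\beta^{-d}\log^{c(d)}(2/\beta)\bigr),
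\]
where $c(2)=0$ and $c(d)=O(d^3\log d)$ for $d\ge3$.
\end{theorem}

Call a non-empty family \emph{intersecting} if all its members share a point. For an intersecting family $\cQ$ of compact sets, let $v(\cQ)$ be the lexicographically smallest point of $\bigcap\cQ$. The second fact is standard~\cite[Section~8.1]{Mat02}, and we include its proof.

\begin{lemma}\label{lem:lex}
Every finite intersecting family $\cQ$ of at least $d$ compact convex sets in $\R^d$ has a subfamily $\cB$ of $d$ sets with $v(\cB)=v(\cQ)$.
\end{lemma}

\begin{proof}
The set $L$ of points lexicographically smaller than $v(\cQ)$ is convex and misses $\bigcap\cQ$. By Helly's theorem, some $d+1$ members of $\cQ\cup\{L\}$ have no common point. One of them must be $L$. The intersection of the other $d$ contains $v(\cQ)$ and misses $L$.
\end{proof}

Parts (a) and (b) both follow from the next inequality.

\begin{proposition}\label{prop:lp}
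For all $p\ge q>d$,
\[
\HD_d(p,q)\le p-q+1+f(\beta,d),\qquad\text{where}\qquad
\beta=\frac{q-d}{11\,p^{\frac{q-1}{q-d}}}.
\]
\end{proposition}

\begin{proof}
Let $\F$ be a finite family of compact convex sets in $\R^d$ with the $(p,q)$-property. Put $r=q-d$, and let $V$ be the finite set of points $v(\cQ)$, where $\cQ$ ranges over the intersecting subfamilies of $\F$. Consider the linear program
\[
\text{maximize }\sum_{F\in\F}w_F
\quad\text{subject to}\quad
0\le w_F\le1\ \ (F\in\F),\qquad \sum_{F\ni v}w_F\le r\ \ (v\in V),
\]
and its dual, in non-negative variables $y_v$ and $z_F$,
\[
\text{minimize }\ r\sum_{v\in V}y_v+\sum_{F\in\F}z_F
\quad\text{subject to}\quad
z_F+\sum_{v\in V\cap F}y_v\ge1\ \ (F\in\F).
\]
Fix rational optimal solutions $w$ and $(y,z)$, and let $W$ be their common value.

\medskip\noindent\textbf{Step 1: $W\le r/\beta$.}
Since $r/\beta=11p^{(q-1)/(q-d)}>2p$, we may assume that $\rho:=2p/W<1$. Form a random subfamily $\cS$ by taking each $F\in\F$ independently with probability $\rho w_F$, so that $\E|\cS|=2p$. Let $N$ be the number of intersecting $q$-element subfamilies of $\cS$. Deleting one member from each of them leaves a family of depth less than $q$, which has fewer than $p$ members. Thus $|\cS|-N<p$ always holds, and $\E N>p$.

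By Lemma~\ref{lem:lex}, every intersecting $q$-element subfamily of $\F$ consists of an intersecting family $\cB$ of $d$ sets and $r$ further sets that contain $v(\cB)$. The probabilities $\rho w_F$ add up to $2p$ over all of $\F$, and to at most $\rho r$ over the sets that contain a given point $v(\cB)\in V$. For non-negative numbers with sum $\sigma$, the products over all $j$-element subsets add up to at most $\sigma^j/j!$. Summing first over the $r$ further sets and then over $\cB$, we get
\[
p<\E N\le\frac{(2p)^d}{d!}\cdot\frac{(\rho r)^r}{r!}\le 2p^d\left(\frac{2ep}{W}\right)^r,
\]
where we used $2^d\le 2\cdot d!$ and $r^r\le e^r r!$. Hence
\[
W<2^{1/r}\cdot 2e\,p^{1+\frac{d-1}{r}}<11\,p^{\frac{q-1}{q-d}}=r/\beta.
\]

\medskip\noindent\textbf{Step 2: piercing $\F$.}
Let $\cH=\{F\in\F: w_F=1\}$. An intersecting subfamily of $\cH$ has a common point in $V$, so it has at most $r<q$ members. By Observation~\ref{obs}(i) and~(iii), $p-q+1$ points pierce $\cH$.

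If $F\in\F\setminus\cH$, then $z_F=0$ by complementary slackness, so $\sum_{v\in V\cap F}y_v\ge1$. On the other hand, $\sum_{v\in V}y_v\le W/r\le1/\beta$. Let $P$ be a multiset on $V$ with multiplicities proportional to $y$. Every member of $\F\setminus\cH$ contains at least $\beta|P|$ points of $P$, so a weak $\beta$-net for $P$ pierces $\F\setminus\cH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
In Proposition~\ref{prop:lp} we have $1/\beta\le11p^{(q-1)/(q-d)}\le 11p^d$, so $\log(2/\beta)=O(\log p)$. Theorem~\ref{thm:net} now gives the stated bound for $f(\beta,d)$, and this bound absorbs the term $p-q+1$.
\end{proof}

\subsection{The bound on $\HD_d(p,q)$ for $q\ge\log p$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Since $q\ge d+1$, we have $q-d\ge q/(d+1)$. For $q\ge\log p$, the parameter $\beta$ of Proposition~\ref{prop:lp} therefore satisfies
\begin{equation}\label{eq:beta}
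\frac1\beta=\frac{11p}{q-d}\cdot p^{\frac{d-1}{q-d}}\le 11(d+1)\,e^{d^2-1}\cdot\frac pq.
\end{equation}
Apply Theorem~\ref{thm:net}.
\end{proof}

\subsection{The bound on $\HD_d(p,q)$ for $q\ge p^{1-\frac1d+\eps}$}

We look for a subfamily whose deficiency can hardly be increased by allowing a little more depth. Its complement then turns out to be cheap to pierce.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $\F$ be a finite family of compact convex sets in $\R^d$ with the $(p,q)$-property, where $q\ge p^{1-1/d+\eps}$ and $p$ is large. Put $k=\lceil\log p\rceil$ and $n=\lfloor(q-1)/k\rfloor$. Then $d<k<q$ and $n=\Omega(q/\log p)$. For $0\le j\le n$ define
\[
D_j=p-q+1-\max\{\df(\cS):\ \cS\subseteq\F,\ \dep(\cS)\le jk\}.
\]
As $nk<q$, Observation~\ref{obs}(iii) gives
\[
p-q+1=D_0\ge D_1\ge\dots\ge D_n\ge1.
\]
The $n$ ratios $D_{j+1}/D_j$ have product at least $1/p$, so one of them is at least $p^{-1/n}\ge1-(\log p)/n$. Fix such a $j$, and write $D=D_j$ and $x=D_j-D_{j+1}$. Then $x$ is an integer, $0\le x\le p-q$, and
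\begin{equation}\label{eq:x}
x\le\frac{D\log p}{n}=D\cdot\tilde O(1/q).
\end{equation}

Let $\cS$ attain the maximum in the definition of $D_j$, and let $\cR=\F\setminus\cS$. By Observation~\ref{obs}(i), $\tau(\cS)\le p-q+2-D$. It remains to prove that $\tau(\cR)\le D$.

If $\cT\subseteq\cR$ has depth at most $k$, then by Observation~\ref{obs}(ii) the family $\cS\cup\cT$ has depth at most $(j+1)k$, and
\[
\df(\cS)+\df(\cT)\le\df(\cS\cup\cT)\le p-q+1-D_{j+1}=\df(\cS)+x.
\]
In other words,
\begin{equation}\label{eq:rest}
\text{every $\cT\subseteq\cR$ with $\dep(\cT)\le k$ satisfies $\df(\cT)\le x$.}
\end{equation}

\medskip\noindent\textbf{Case 1: $x=0$.}
Any $d+1$ or fewer members of $\cR$ form a family of depth at most $k$. By~\eqref{eq:rest} this family has deficiency $0$, so its members share a point. Helly's theorem gives $\tau(\cR)\le1\le D$.

\medskip\noindent\textbf{Case 2: $x\ge1$.}
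By~\eqref{eq:rest}, any $x+k+1$ members of $\cR$ form a family of depth at least $k+1$. So either $|\cR|\le x+k$, or $\cR$ has the $(x+k+1,k+1)$-property. Part~(b) applies to the latter pair, because $x+k+1\le p$ and $k\ge\log p$. Since $(x+k+1)/(k+1)\le2x$, either alternative gives $\tau(\cR)=\tilde O(x^d)$. Using~\eqref{eq:x} and $D\le p$, we conclude that
\begin{equation}\label{eq:end}
\tau(\cR)\le D^d\cdot\tilde O(q^{-d})\le D\cdot\tilde O\bigl(p^{d-1}/q^d\bigr)\le D\cdot\tilde O\bigl(p^{-d\eps}\bigr).
\end{equation}
This is at most $D$ once $p$ is large in terms of $d$ and $\eps$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The weak $\eps$-net theorem is the only substantial result we quote. It is also an input of~\cite{KST18}, and it cannot be avoided: as observed there, $\HD_d(p,q)\ge f(q/p,d)$, so part~(b) itself implies weak nets of size $\beta^{-d}$ up to logarithmic factors. Combining this lower bound with Proposition~\ref{prop:lp} and~\eqref{eq:beta} gives, for $q\ge\log p$,
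\[
\max\{p-q+1,\ f(q/p,d)\}\ \le\ \HD_d(p,q)\ \le\ p-q+1+f(\gamma_d\,q/p,d),
\]
where $\gamma_d>0$ depends only on $d$. The corresponding upper bounds in~\cite{KST18,KS26} use a net parameter that is smaller by a factor of order $\log(2p/q)$. To our knowledge, this factor had not been removed before.

Better weak nets can be substituted directly. Suppose that $f(\beta,d)=O(\beta^{-s})$ for some $s>1$. In Case~2, Proposition~\ref{prop:lp} and~\eqref{eq:beta} then give $\tau(\cR)=\tilde O(x^s)$, and~\eqref{eq:end} holds with the exponent $s$ in place of $d$ whenever $q\ge p^{1-1/s+\eps}$. So $\HD_d(p,q)\le p-q+2$ in this range, for large $p$. By Rubin's planar bound~\cite{Rub22} one may take any $s>3/2$ for $d=2$, which gives the range $q\ge p^{1/3+\eps}$. This recovers the result proved in the appendix of~\cite{Kel26}.

The passage from $p-q+2$ to the exact value $p-q+1$ requires an additional geometric argument, which is due to Keller~\cite[Proposition~1]{Kel26} and is not reproved here. She shows that
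\[
\HD_d(p,q)\le\max\{\HD_d(p-d-1,q-d),\ p-q+1\}
\]
when $p>q$ and $q$ exceeds a suitable constant multiple of $\log^d p$. Part~(c), or its extension above, supplies the required bound on the first term of this maximum.

\end{document}
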